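\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hk}{\hat\kappa}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\vo}{\boldsymbol\omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\begin{document}
\title{\bf Vorticity, Splitting and Magnetic Weyl Curvature of
Quasi-Static Compact Objects in Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the quasi-static equations of an anisotropic, heat conducting
fluid in $f(R,T)$ gravity without assuming any symmetry. The energy
balance is the only condition for a sequence of equilibria and a heat
flux to form an evolution. The vorticity is then fixed by its normal
component on the surface, and it is a single quadrature under axial and
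reflection symmetry. For non-degenerate separable $f$, every such
evolution is followed by exact solutions during the whole evolution
time. The expansion obeys an elliptic equation that does not contain the
vorticity, so vorticity alone cannot split a body. We determine the
purely electric flows with curl-free heat flux in the axial class
studied earlier, now allowing vorticity. We also show that a
three-dimensional flow through spherical stars, with radial heat flux,
is purely electric only if it is spherically symmetric. Finally, exact
solutions disprove the statement that the magnetic part of the Weyl
tensor, once zero, stays zero in this regime.
\end{abstract}

\section{Introduction}

The accelerated expansion of the universe \cite{riess,perl} has prompted
many extensions of Einstein's theory. In the one proposed by Harko
\emph{et al.} \cite{harko}, the Lagrangian is a function of the scalar
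curvature $R$ and of the trace $T$ of the stress-energy tensor. Compact
objects, where both are large, are a natural place to examine it.

For most of its life a star changes slowly compared with its hydrostatic
time. The quasi-static approximation (QSA) describes such a star as a
sequence of equilibria and keeps the velocities to first order. For
spheres, Herrera and Di Prisco \cite{hd} found that inner and outer
layers can then move in opposite senses, an effect called splitting.

Herrera \emph{et al.} set up the equations of axially and reflection
symmetric fluids in \cite{frame}, treated the shear-free case in
\cite{shearfree}, and introduced the QSA for these fluids in \cite{hqs}.
Yousaf, Bamba, Bhatti and Farwa \cite{source} carried the QSA over to
$f(R,T)$ gravity, and later reviewed it together with its versions in
other theories \cite{review}. The conclusions of \cite{hqs,source} are
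the following.
\begin{itemize}
\item[(a)] The velocities are integrals of the shear, the vorticity and
the heat flux, all three being regarded as given.
\item[(b)] There is no splitting if all three vanish, and any one of
them may produce it.
\item[(c)] An irrotational flow is purely electric, that is, the
magnetic part $H_{ij}$ of its Weyl tensor vanishes, exactly when it is
shear-free.
\item[(d)] If $H_{ij}$ vanishes at one time, it vanishes at all later
times.
\end{itemize}

In this paper, (a) is replaced by an existence and uniqueness theorem
without symmetry, in which the vorticity is no longer free (Theorem 1),
and the approximation is justified by exact solutions (Theorem 2). The
hypothesis of zero vorticity is removed from (b), again without symmetry
(Theorem 3). Statement (c) is extended to rotating flows under a sharp
condition on the equilibrium (Theorem 4), and an analogue is found for
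arbitrary flows through spherical stars (Theorem 5). Statement (d) is
shown to be false (Theorem 6).

Several of our tools are known. The $1+3$ identities are in \cite{emm},
and the reading of the momentum constraint as an Amp\`ere law belongs to
gravitoelectromagnetism \cite{jcb,cn}. The divergence of $H_{ij}$ was
used to restrict the vorticity of shear-free perfect fluids by Glass
\cite{glass} and Collins \cite{collins}. Stationary non-radial currents
in spherical stars were described by Lockitch, Andersson and Friedman
\cite{laf}. Reading the matter off a given metric is Synge's method
\cite{synge}.

Section \textbf{2} recalls the field equations. Sections \textbf{3} and
\textbf{4} describe the geometry and the velocities. The theorems are
derived in section \textbf{5} and discussed in the last section. Two
computations are placed in the appendices.

\section{The $f(R,T)$ Formalism}

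Put $F=f_R$ and $\hk=\kappa+f_T$, with $\kappa=8\pi$. We assume that $f$
is smooth, $F>0$ and $\hk\ne0$. The field equations are
\cite{harko,source}
\begin{equation}\label{field}
\mathcal E_{\lambda\nu}\equiv FR_{\lambda\nu}-\tfrac12fg_{\lambda\nu}
+(g_{\lambda\nu}\Box-\nabla_\lambda\nabla_\nu)F
=\hk T_{\lambda\nu}+f_T\,\mu\,g_{\lambda\nu},
\end{equation}
for a fluid with four-velocity $u$, energy density $\mu$, stress
$P_{\lambda\nu}$ and heat flux $q$,
\[
T_{\lambda\nu}=\mu u_\lambda u_\nu+P_{\lambda\nu}
+q_\lambda u_\nu+q_\nu u_\lambda,\qquad P=\tfrac13P^\lambda{}_\lambda .
\]
As in \cite{hqs,source}, no equation of state is imposed. The last term
of Eq.~\eqref{field} depends on the choice of matter Lagrangian. Another
choice changes the equilibria and Eqs.~\eqref{energy}, \eqref{nondeg}
and \eqref{trace}, but not the equation for the heat flux.

For any metric and any scalar $T$, the contracted Bianchi identity and
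$\Box\nabla_\nu F-\nabla_\nu\Box F=R_{\nu\lambda}\nabla^\lambda F$ give
\begin{equation}\label{bianchi}
\nabla^\lambda\mathcal E_{\lambda\nu}=-\tfrac12f_T\nabla_\nu T .
\end{equation}
Our curvature conventions are
$2\nabla_{[\lambda}\nabla_{\nu]}u_\alpha=R_{\lambda\nu\alpha\beta}u^\beta$
and $R_{\lambda\alpha}=R_{\lambda\nu\alpha}{}^{\nu}$.

\section{Geometry and Kinematical Quantities}

The comoving coordinates $x^i$ range over a closed ball, the body, with
surface $\Sigma$. We consider
\begin{equation}\label{metric}
ds^2=-A^2(dt-\epsilon w_idx^i)^2+h_{ij}dx^idx^j,\qquad
u=A^{-1}\partial_t .
\end{equation}
Here $A>0$, $w$ and $h$ are smooth in $x$, in $\epsilon^2$ and in the
slow time $\tau=\epsilon t\in[0,1]$. The metric of \cite{hqs,source},
\begin{equation}\label{axial}
ds^2=-A^2dt^2+B^2(dr^2+r^2d\theta^2)+C^2d\phi^2+2G\,d\theta\,dt ,
\end{equation}
is the special case $w=w_\theta d\theta$, $G=\epsilon A^2w_\theta$,
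$h=B^2dr^2+(r^2B^2+G^2/A^2)d\theta^2+C^2d\phi^2$.

\subsection{Kinematical Quantities}

If $\hat e_i$ is an orthonormal frame of $h$, then
\[
e_0=\epsilon A^{-1}\partial_\tau,\qquad
e_i=\hat e_i+\epsilon^2w(\hat e_i)\partial_\tau
\]
is an orthonormal frame of \eqref{metric}. Its structure functions are
smooth in $\epsilon$, and at $\epsilon=0$ they are those of the static
metric $-A^2dt^2+h$ with $\tau$ frozen. The change
$\epsilon\to-\epsilon$ reverses $e_0$ and fixes $e_i$. Hence a frame
component of the curvature, or of a derivative of it, is even or odd in
$\epsilon$ according to the number of its zero indices. Even components
are static up to $O(\epsilon^2)$. Odd components are proportional to
$\epsilon$ up to $O(\epsilon^3)$. These errors are uniform in $(\tau,x)$,
together with their derivatives.

From now on, an even quantity stands for its value at $\epsilon=0$ and
an odd one for its coefficient of $\epsilon$. We write $D$ for the
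connection of $h$, $\eta_{ijk}$ for its volume form, and
$\dot X=A^{-1}\partial_\tau X$. Then
$M_{ij}\equiv\nabla_iu_j=\Theta_{ij}+\omega_{ij}$ and the acceleration
are given by
\begin{equation}\label{kin}
\Theta_{ij}=\frac{\partial_\tau h_{ij}}{2A}
=\sigma_{ij}+\frac\Theta3h_{ij},\quad
\omega_{ij}=\eta_{ijk}\omega^k,\quad
\vo=\frac A2\curl w,\quad a=D\ln A .
\end{equation}
In particular,
\begin{equation}\label{divomega}
D\cdot(\vo/A)=0 .
\end{equation}

\subsection{The Weyl Tensor and the Effective Heat Flux}

Since $\nabla_\lambda u_\nu=M_{\lambda\nu}-u_\lambda a_\nu$, the spatial
part of the Ricci identity is
\begin{equation}\label{codazzi}
\cC_{ijk}\equiv R_{ijk\lambda}u^\lambda
=D_iM_{jk}-D_jM_{ik}-2\omega_{ij}a_k .
\end{equation}
When $w=0$ this has no higher order corrections. Its trace is
$Q_i\equiv-R_{i\lambda}u^\lambda$, which is $\kappa$ times the effective
heat flux of \cite{source}:
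\begin{equation}\label{Q}
Q_i=\cC_{ij}{}^j=\tfrac23D_i\Theta-D^j\sigma_{ij}
-A^{-2}\curl(A^2\vo)_i .
\end{equation}
The symmetric part of its dual is the magnetic Weyl tensor \cite{emm},
\begin{equation}\label{Z}
Z_{ij}\equiv\tfrac12\eta_i{}^{kl}\cC_{klj}
=H_{ij}-\tfrac12\eta_{ijk}Q^k .
\end{equation}
Equations \eqref{codazzi}--\eqref{Z} are geometric, so they hold for
every $f$.

\section{The Kinematics}

The velocities of \cite{hqs,source} are the components
$U_{(i)}=\Theta_{ij}e^j$ taken along $e$ itself, for each vector $e$ of
an orthonormal triad. Without shear, all three equal $\Theta/3$.

For the metric \eqref{axial}, let $K,L,S$ be the positively oriented
unit vectors along $r,\theta,\phi$. Then $\vo=\Omega S$ and
\[
U_{(1)}=U_{(2)}=U=\frac{\dot B}B,\qquad
U_{(3)}=U-\ts=\frac{\dot C}C,\qquad
\Omega=\frac{A\,\partial_rw_\theta}{2rB^2},
\]
where $\ts$ is the shear scalar. We call these flows the \emph{axial
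class}. The equality $U_{(1)}=U_{(2)}$ comes from the form of
\eqref{axial} and not from the symmetry. For instance, it excludes
radial flows with shear.

Let $d$, $\nabla$, $\dv$ and $*$ refer to the meridional half-disc, with
$*K=L$ and $*L=-K$. We collect the two components $H_1=H_{KS}$ and
$H_2=H_{LS}$ in the one-form $\cH=2(H_2K-H_1L)$, and put $W=A^2\Omega$.
It is shown in Appendix A that
\begin{align}
Q&=2\,dU-\frac{d(\ts C)}C+\frac{*d(CW)}{A^2C},\label{Qax}\\
\cH&=\frac{d(\ts C)}C+\frac C{A^2}*d\Big(\frac WC\Big).\label{Hax}
\end{align}
These agree with Eqs.~(63), (64), (77) and (78) of \cite{hqs}. (In the
polar component of Eq.~\eqref{Qax}, the undifferentiated vorticity terms
are printed with the opposite sign in \cite{source}.)

\section{The Quasi-static Regime}

By a \emph{sequence of equilibria} we mean a smooth family
$(A,h,\mu,P_{ij})$ which, for each fixed $\tau$, is a static solution of
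Eq.~\eqref{field}. A \emph{quasi-static evolution} consists of fields
$A,h,w,\mu,P_{ij}$ and a heat flux $\epsilon q$ for which the frame
components of Eq.~\eqref{field} hold up to $O(\epsilon^2)$.

\subsection{QSA on the Modified Field Equations}

By the parity property of section \textbf{3}, the time-time and
space-space equations say exactly that $(A,h,\mu,P_{ij})$ is a sequence
of equilibria. Only the mixed equations remain. We have
$u^\lambda\nabla_i\nabla_\lambda F=D_i\dot F-M_{ij}D^jF$, so they read
\[
\hk q_i=FQ_i+D_i\dot F-M_{ij}D^jF .
\]
After inserting Eq.~\eqref{Q}, the vorticity terms combine into one
curl:
\begin{equation}\label{ampere}
\curl(FA^2\vo)=J,\qquad
J_i\equiv A^2\big[FD_i\Theta+D_i\dot F-D^j(F\Theta_{ij})-\hk q_i\big].
\end{equation}
The current $J$ is known once the equilibria and $q$ are given, and
$D\cdot J=0$ is necessary for a solution.

To identify this condition, apply Eq.~\eqref{bianchi} to the metric
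\eqref{metric} with $w=0$. For that metric the tensor
$\mathcal E_{\lambda\nu}$ has density $\kappa\mu$, stress
$\hk P_{ij}+f_T\mu h_{ij}$ and flux $\hk q+A^{-2}J$. The component of
Eq.~\eqref{bianchi} along $u$ is therefore
\[
\kappa\dot\mu+\hk(\mu\Theta+P^{ij}\Theta_{ij})
+A^{-2}D\cdot(A^2\hk q+J)=\tfrac12f_T\dot T .
\]
Thus $D\cdot J=0$ is equivalent to the energy balance
\begin{equation}\label{energy}
\kappa\dot\mu+\hk(\mu\Theta+P^{ij}\Theta_{ij})
+A^{-2}D\cdot(A^2\hk q)=\tfrac12f_T\dot T .
\end{equation}

Conversely, suppose that Eq.~\eqref{energy} holds. The Poincar\'e lemma
on the ball gives a field $X$ with $\curl X=J$, and the general solution
of Eq.~\eqref{ampere} is $FA^2\vo=X+D\psi$. Let $n$ be the unit normal
of $\Sigma$, and prescribe $\vo\cdot n=A\nu$ there, with
$\int_\Sigma\nu=0$. Equation \eqref{divomega} becomes the Neumann
problem
\[
D\cdot\frac{X+D\psi}{FA^3}=0,\qquad
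\frac{(X+D\psi)\cdot n}{FA^3}=\nu\quad\text{on }\Sigma .
\]
Its compatibility condition is $\int_\Sigma\nu=0$. It therefore has a
smooth solution, unique up to a constant \cite{gt}, and $D\psi$ is
smooth in $\tau$. A second use of the Poincar\'e lemma gives $w$ with
$\curl w=2\vo/A$. This $w$ is unique up to a gradient $D\chi$, which is
the effect of the coordinate change $t\to t+\epsilon\chi$.

Now let the data be invariant under rotations in $\phi$ and under
$\phi\to-\phi$. Any solution with these symmetries has $\vo=\Omega S$,
and so $\nu=0$. Conversely, the solution with $\nu=0$ has these
symmetries, by uniqueness. Since
$\curl(\psi S)=-C^{-1}*d(C\psi)$ with $C=|\partial_\phi|$,
Eq.~\eqref{ampere} becomes $d(FA^2C\Omega)=C*J$. As $C=0$ on the axis,
there is no constant of integration:
\begin{equation}\label{quad}
\Omega(x)=\frac1{FA^2C}\int_{\rm axis}^{x}C*J .
\end{equation}
The path is any meridional curve from the axis to $x$. We have proved
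the following.

\begin{theorem}
A sequence of equilibria and a heat flux $q$ belong to a quasi-static
evolution if and only if Eq.~\eqref{energy} holds. For each smooth $\nu$
with $\int_\Sigma\nu=0$ there is then exactly one evolution with
$\vo\cdot n=A\nu$ on $\Sigma$, up to $t\to t+\epsilon\chi$. For axially
and reflection symmetric data there is exactly one symmetric evolution,
and its vorticity is \eqref{quad}.
\end{theorem}

In the axial class, the vorticity and the metric function $G$ are thus
explicit:
\begin{gather*}
J=A^2\Big\{F\Big[2\,dU-\frac{d(\ts C)}C\Big]+d\dot F-U\,dF-\hk q\Big\},\\
\Omega=\frac1{FA^2C}\int_0^\theta rBC\,J_K\,d\theta,\qquad
G=2\epsilon A^2\int_0^r\frac{rB^2\Omega}A\,dr .
\end{gather*}

It remains to ask whether these first-order objects approximate true
solutions. Let $f=f_1(R)+f_2(T)$, and suppose that on the equilibria
\begin{equation}\label{nondeg}
\kappa+2f_T+3\kappa(\mu+P)f_{TT}/\hk\ne0 .
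\end{equation}
This always holds in $f(R)$ gravity. For $f_2=2\lambda T$ it says that
$\kappa+4\lambda\neq0$. In Appendix B we solve Eq.~\eqref{field} exactly
for the matter, with the following outcome.

\begin{theorem}
For such $f$ and small $\epsilon$, the metric \eqref{metric} of any
quasi-static evolution is an exact solution of Eq.~\eqref{field} in the
body for $0\le t\le1/\epsilon$. Uniformly on this interval, its density
and stress are those of the equilibria up to $O(\epsilon^2)$, and its
heat flux is $\epsilon q+O(\epsilon^3)$. If $q=0$ and $\mu+P_i\ne0$ for
each principal pressure $P_i$, then $u$ can be changed by
$O(\epsilon^3)$ so that the heat flux vanishes exactly.
\end{theorem}

\subsection{QSA on the Hydrodynamics}

We turn to splitting. Multiplying Eq.~\eqref{Q} by $A^2$ and taking the
divergence removes the vorticity:
\begin{equation}\label{ell}
D\cdot(A^2D\Theta)=\tfrac32D^i\big[A^2(D^j\sigma_{ij}+Q_i)\big].
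\end{equation}
By the maximum principle \cite{gt}, a function with
$D\cdot(A^2D\Theta)\ge0$ attains its maximum on $\Sigma$. Applying this
to $\Theta$, to $-\Theta$ and to the difference of two solutions gives
the next result.

\begin{theorem}
On a given equilibrium, $\Theta$ is determined by its surface values,
the shear and $Q$, whatever the vorticity. If $\sigma_{ij}=0$ and
$D\cdot(A^2Q)\ge0$, then $\Theta\le\max_\Sigma\Theta$. If
$\sigma_{ij}=0$ and $D\cdot(A^2Q)=0$, then
\[
\min_\Sigma\Theta\le\Theta\le\max_\Sigma\Theta
\]
throughout the body. No symmetry is needed.
\end{theorem}

Thus, for $\sigma_{ij}=Q=0$, velocities that have one sign on the whole
surface keep it inside, whatever the vorticity. The inequality
$D\cdot(A^2Q)\ge0$ says that every element loses effective heat. A
shear-free body that cools in this sense, and contracts at its surface,
contracts everywhere.

There is also a version with the physical heat flux. With
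$\Xi=F^{-1/2}(\Theta+3\dot F/2F)$, the condition $D\cdot J=0$ reads
\[
D\cdot(A^2F^{3/2}D\Xi)=\tfrac32D^i\Big[A^2\Big(D^j(F\sigma_{ij})+\hk q_i
-\frac{3\dot F}{2F}D_iF\Big)\Big].
\]
When $\sigma_{ij}=q=0$, only the flux $\dot F\,DF$ of the extra scalar
can spoil the maximum principle for $\Xi$.

Rotating flows with $\sigma_{ij}=Q=0$ do exist. Take a static metric
$(A_0,h_0)$ and a small function $\Phi(\tau,x)$ with
$D_0\cdot(A_0^2D_0\Phi)=0$. Put
\begin{equation}\label{family}
h=(1+A_0\Phi/2)^4h_0,\qquad A=A_0\,(1+A_0\Phi/2)^{-1}.
\end{equation}
Then $\Theta_{ij}=Uh_{ij}$ with $U=\partial_\tau\Phi$. Also
$\sqrt h\,A^2h^{ij}=\sqrt{h_0}\,A_0^2h_0^{ij}$, so $D\cdot(A^2DU)=0$.
The construction used for Theorem 1 now gives $w$ with
$\curl(A^2\vo)=2A^2DU$, which means $Q=0$. The vorticity is not
identically zero unless $U$ is constant over the body.

\subsection{QSA on the Magnetic Weyl Tensor: the Axial Class}

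We fix $\tau$ and allow both shear and vorticity. The sum of
Eqs.~\eqref{Qax} and \eqref{Hax} is $Q+\cH=2\,dU+2A^{-2}*dW$. Taking the
exterior derivative of this, and of $C$ times Eq.~\eqref{Hax}, gives
\begin{align}
*d(Q+\cH)&=2\dv(A^{-2}\nabla W),\label{W1}\\
*d(C\cH)&=C\dv(A^{-2}\nabla W)-W\dv(A^{-2}\nabla C).\label{W2}
\end{align}
Define the following curvature scalar of the equilibrium:
\begin{equation}\label{N}
\cN=-\frac{A^2}C\dv(A^{-2}\nabla C)=R_{SS}+\frac3AS^iS^jD_iD_jA .
\end{equation}
The second form follows from $S^iS^jD_iD_jA=\nabla A\cdot\nabla C/C$ and
from $R_{SS}=-\dv\nabla C/C-\nabla A\cdot\nabla C/(AC)$. Eliminating the
second derivatives of $W$ leaves
\begin{equation}\label{alg}
2\cN\Omega=*\big[C^{-2}d(C^2\cH)-dQ\big],
\end{equation}
which is Eq.~(A.7) of \cite{hqs}. The new step is to use it together
with the elliptic equation \eqref{W1}.

Suppose that $\cH=0$ and $dQ=0$, and that $\cN\neq0$ at one point. By
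Eq.~\eqref{alg}, $W$ vanishes on an open set. By Eq.~\eqref{W1},
$\dv(A^{-2}\nabla W)=0$ on the open half-disc. A solution of a second
order elliptic equation with smooth real coefficients on a connected
domain vanishes identically if it vanishes on an open subset
\cite{aron}. Hence $\Omega\equiv0$. Equation \eqref{Hax} now makes
$\ts C$ constant, and its value on the axis is zero, so $\ts\equiv0$.
Conversely, $\ts=\Omega=0$ gives $\cH=0$ and $Q=2\,dU$.

If instead $\cN\equiv0$, the one-form
$-A^{-2}*dC=\frac12A^{-2}\curl\partial_\phi$ is smooth and closed on the
body. Write it as $dU$, and take $\ts=0$ and $\vo=A^{-2}\partial_\phi$,
so that $W=C$. Equation \eqref{divomega} holds, and Eqs.~\eqref{Qax} and
\eqref{Hax} give $Q=\cH=0$. These are the rates at $\tau_0$ of the
metric \eqref{metric} with spatial part $e^{2(\tau-\tau_0)AU}h$ and
$\curl w=2\vo/A$. This shows that the condition on $\cN$ is sharp.

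\begin{theorem}
In the axial class, suppose that $\cN$ is not identically zero at the
instant considered. Then
\[
H_{ij}=0\ \text{ and }\ dQ=0\quad\Longleftrightarrow\quad\ts=\Omega=0 .
\]
By linearity, $H_{ij}$ and $dQ$ determine the shear and the vorticity.
If $Q=0$, the flow is purely electric exactly when it is homologous,
that is, when $\ts=\Omega=0$ and $U$ is constant over the body. If
$\cN\equiv0$, there is a rotating flow with $H_{ij}=Q=0$ at that
instant.
\end{theorem}

The hypothesis is mild. At an interior minimum of $A$, the bottom of the
gravitational well, Eq.~\eqref{N} gives $\cN\ge R_{SS}$. (On the axis
this is understood by continuity.) In Einstein's theory,
$2R_{SS}=\kappa(\mu+P_{SS}-P_{KK}-P_{LL})$. It is therefore enough that
$\mu+P_{SS}>P_{KK}+P_{LL}$ at that one point.

\subsection{QSA on the Magnetic Weyl Tensor: Spherical Stars}

We now drop every restriction on the flow and assume instead that the
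equilibria are spherical. This means that a smooth family of
diffeomorphisms $\Psi_\tau$ maps the body onto a fixed ball and carries
$A$ and $h$ into rotation invariant fields $A(\ell)$ and
\[
\bar h=d\ell^2+\varrho(\ell)^2(d\theta^2+\sin^2\theta\,d\phi^2),
\qquad 0\le\ell\le\ell_\Sigma .
\]
We fix $\tau$ and work on that ball. A prime denotes $d/d\ell$, the
index $1$ is radial, and $b,c$ are tangential. The fluid moves with the
velocity $v=(\partial_\tau\Psi)\circ\Psi^{-1}$, which is tangent to the
surface. Then $\Theta_{ij}=\bar\Theta_{ij}+\mathcal L_v\bar h_{ij}/2A$,
where $\bar\Theta_{ij}$ is spherically symmetric.

Put $p=v/A$ and $M^p_{ij}=D_ip_j+p_ia_j$. The symmetric part of $M^p$ is
$\mathcal L_v\bar h/2A$, and its antisymmetric part has the vector
$\vo^p=\frac A2\curl(p/A)$. We write
\[
\vo=\vo^p+A^{-2}Y .
\]
Equation \eqref{codazzi} is linear in $M$, so $Z$ is a sum of three
terms. The one from $\bar\Theta$ is a function of $\ell$ times the area
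form $\varepsilon_{ij}$ of the spheres. Both $\vo$ and $\vo^p$ satisfy
Eq.~\eqref{divomega}, and so the term from $Y$ is
$A^{-2}[(a\cdot Y)h_{ij}-D_jY_i]$. The term from $p$ contains no
derivatives of $p$ (Appendix A):
\begin{equation}\label{Zp}
Z^p_{11}=0,\quad Z^p_{bc}=c_1p_1\varepsilon_{bc},\quad
Z^p_{1b}=c_2\varepsilon_{bc}p^c,\quad
Z^p_{b1}=-c_0\varepsilon_{bc}p^c,
\end{equation}
where
\[
c_0=\frac{A''}A-\frac{\varrho''}\varrho,\qquad
c_1=\frac{A'\varrho'}{A\varrho}-\frac{\varrho''}\varrho,\qquad
c_2=\frac{A'\varrho'}{A\varrho}+\frac{1-\varrho'^2}{\varrho^2}.
\]
In terms of the effective density, the effective radial pressure and the
mass function $m=\varrho(1-\varrho'^2)/2$,
\[
c_1=\frac\kappa2(\mu+P_r)^{\rm eff},\qquad
c_2=\frac{3m}{\varrho^3}+\frac\kappa2P_r^{\rm eff}.
\]
We assume that
\begin{equation}\label{star}
c_2\ne0\ \text{ for }0<\ell\le\ell_\Sigma,\qquad
c_1\ne0\ \text{ on a dense set}.
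\end{equation}
This holds if $m>0$ for $\ell>0$, $P_r^{\rm eff}\ge0$, and
$\mu^{\rm eff}>0$ in the interior.

Let $H_{ij}=0$, and let $Q$ be spherically symmetric. By Eq.~\eqref{Z},
$Z_{ij}$ is also a function of $\ell$ times $\varepsilon_{ij}$. Hence,
for some function $\zeta(\ell)$,
\begin{align}
D_1Y_1&=\frac{A'}AY_1,&
D_cY_b&=\frac{A'}AY_1\delta_{bc}+(A^2c_1p_1+\zeta)\varepsilon_{bc},
\label{Y1}\\
D_bY_1&=A^2c_2\varepsilon_{bc}p^c,&
D_1Y_b&=-A^2c_0\varepsilon_{bc}p^c .\label{Y2}
\end{align}
Adding a rigid rotation to $v$ changes neither $\mathcal L_v\bar h$ nor
the tangency of $v$ to the surface, and it shifts $\vo^p$ at the centre
by an arbitrary vector. We may therefore assume that $Y=0$ at the
centre. The first of Eqs.~\eqref{Y1} makes $Y_1/A$ constant along each
ray, so $Y_1\equiv0$.

The symmetric part of the second equation then says that $Y$ is a
Killing field on each sphere. In orthonormal components,
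$Y=\varrho\,\mathbf k(\ell)\times\mathbf n$, where $\mathbf n$ is the
radial unit vector and $\mathbf k(\ell)\in\mathbb R^3$. For this field,
\[
D_bY_1=-\varrho'(\mathbf k\times\mathbf n)_b,\quad
D_1Y_b=\big((\varrho\mathbf k)'\times\mathbf n\big)_b,\quad
D_cY_b=-(\mathbf k\cdot\mathbf n)\varepsilon_{bc}.
\]
Eliminating $p^c$ from Eqs.~\eqref{Y2}, and using the antisymmetric part
of Eq.~\eqref{Y1}, we obtain
\begin{equation}\label{ode}
c_2(\varrho\mathbf k)'=c_0\varrho'\mathbf k,\qquad
A^2c_1p_1+\zeta=-\mathbf k\cdot\mathbf n .
\end{equation}
On the surface $p_1=0$, so $\mathbf k(\ell_\Sigma)\cdot\mathbf n$ does
not depend on $\mathbf n$. This forces $\mathbf k(\ell_\Sigma)=0$. The
linear equation for $\mathbf k$ is regular on $(0,\ell_\Sigma]$ by
\eqref{star}, and so $Y\equiv0$.

Equations \eqref{Y2} now give $p^c=0$. Equations \eqref{ode} and
\eqref{star} show, by continuity, that $p_1$ depends on $\ell$ alone.
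Thus $\Theta_{ij}$ is spherically symmetric and $\vo=\vo^p=0$.
Conversely, for such a flow $Z_{ij}$ is a multiple of
$\varepsilon_{ij}$, so $H_{ij}=0$.

\begin{theorem}
Let a body evolve through spherical equilibria satisfying \eqref{star},
with an arbitrary three-dimensional flow and with $Q$ zero or
spherically symmetric. Then $H_{ij}=0$ if and only if the vorticity
vanishes and $\Theta_{ij}$ is spherically symmetric.
\end{theorem}

Radial flows may have shear. Statement (c) is therefore special to the
metric \eqref{axial}. In a spherical star, what $H_{ij}$ detects is
non-radial motion.

\subsection{Evolution of the Magnetic Weyl Tensor}

Statement (d) was inferred from the fact that the time derivative of the
magnetic part is $O(\epsilon^2)$. This only bounds its growth by a
constant times $\epsilon^2t$. The magnetic part is itself of order
$\epsilon$, and the bound reaches that size at $t\sim1/\epsilon$, the
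time the body needs to change appreciably. We show that the growth does
occur.

Take $f=R$ and a static perfect fluid sphere with $\mu>P\ge0$ inside and
a Schwarzschild exterior. In isotropic coordinates it has the form
\eqref{axial}, with functions $A_0(r)$, $B_0(r)$ and
$C_0=B_0r\sin\theta$. Let $\xi(\tau)\not\equiv0$ be a small smooth
function supported in $(0,1)$.

For the first example, let $\beta(r,\theta)\not\equiv0$ be smooth and
supported in a solid ring inside the star, away from the axis. It may be
taken symmetric about the equator. Choose $\delta>0$ below the minimum
of $C_0$ on the ring, and set
\begin{equation}\label{ring}
A=A_0,\quad G=0,\quad B=B_0e^{A_0\beta\xi},\quad
C=\delta+(C_0-\delta)e^{A_0\beta\xi}.
\end{equation}
With the matter defined by Einstein's equations, this is an exact
solution for all $t$, and it equals the static star outside the ring.
One finds $U=\beta\,d\xi/d\tau$ and $\ts C=\delta U$. Since $w=0$,
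Eqs.~\eqref{Qax} and \eqref{Hax} are exact, and they give
\begin{equation}\label{exact}
\kappa q=\Big(2-\frac\delta C\Big)dU,\qquad \cH=\frac\delta C\,dU .
\end{equation}
The heat flux obeys the transport law used in \cite{hqs,source},
$\epsilon q=-(\mathcal K/A)\,d(A\mathcal T)$, with the temperature and
conductivity
\[
\mathcal T=\frac{\mathcal T_0-\epsilon U}A,\qquad
\mathcal K=\frac A\kappa\Big(2-\frac\delta C\Big).
\]
Here $\mathcal T_0>0$ is a constant. The conductivity is positive on the
ring because $C>\delta$ there, and outside the ring any positive
extension will do. For small $\xi$ the weak, strong and dominant energy
conditions persist, since they hold strictly on the ring. By
Eq.~\eqref{exact}, $H_{ij}$ is nonzero exactly where $dU\neq0$.

For the second example, take as the body a concentric ball inside the
star. Use Eq.~\eqref{family} with $\Phi=\xi(\tau)\Phi_0$, where $\Phi_0$
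solves $D_0\cdot(A_0^2D_0\Phi_0)=0$ with non-constant axially symmetric
boundary values. In the gauge $w_r=0$ this flow is in the axial class.
It has $Q=0$, and $\Omega\not\equiv0$ whenever $d\xi/d\tau\ne0$. For the
static star $\cN>0$ at the centre, so $\cN\not\equiv0$ for small $\xi$.
Theorem 4 then gives $H_{ij}\not\equiv0$ at those times. Outside the
support of $\xi$ the metric is static. By Theorem 2, the solution can be
made exactly non-dissipative.

\begin{theorem}
There are exact solutions of Einstein's equations, quasi-static and in
the axial class, whose magnetic Weyl tensor vanishes identically for
$t\le0$ and for $t\ge1/\epsilon$, and has a nonzero term of order
$\epsilon$ in between. One family consists of stars with a Schwarzschild
exterior, positive thermal conductivity and the usual energy conditions.
Another consists of non-dissipative interiors.
\end{theorem}

The example \eqref{ring} applies equally to a static star in any
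separable theory satisfying \eqref{nondeg}. For small $\xi$,
Eq.~\eqref{trace} supplies the matter, which is unchanged outside the
ring. Equation \eqref{exact} then holds with $Q$ in place of $\kappa q$,
and it is on this effective flux that \cite{source} imposes the
transport law.

\section{Conclusion}

We have treated the quasi-static regime of $f(R,T)$ gravity as a
boundary value problem. The results compare with \cite{hqs,source} as
follows.
\begin{itemize}
\item The equilibria and the heat flux are subject to one scalar
equation, the energy balance. They determine the vorticity up to its
normal component on the surface, and completely under axial and
reflection symmetry.
\item For non-degenerate separable $f$, the approximation has an error
$O(\epsilon^2)$ over times of order $1/\epsilon$.
\item Of the three agents of splitting proposed earlier, vorticity
cannot act alone.
\item In the axial class with $Q=0$ and $\cN\not\equiv0$, the purely
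electric flows are the homologous ones. In a spherical star with radial
effective heat flux, they are the spherically symmetric ones.
\item The magnetic Weyl tensor can appear and disappear during a
quasi-static evolution. In the example \eqref{ring} it does so while the
exterior stays Schwarzschild, so no radiation reaches infinity.
\end{itemize}
Theorems 1, 3, 4 and 5 hold for every $f$ with $F>0$ and $\hk\neq0$. We
have not proved Theorem 2 for $f_{RT}\ne0$, where the trace equation is
a differential equation for $T$. Apart from the example \eqref{ring},
the results concern the interior, and no constitutive law is imposed on
the stress.

\section*{Appendix A}

\emph{Axial class.} Let $b,c\in\{1,2\}$ label $K,L$, and let $3$ label
$S$. The meridional planes are totally geodesic, and
$D_SS=-\nabla C/C$, $D_Se_b=(\nabla_bC/C)S$. The nonzero components of
$M$ are $M_{bc}=U\delta_{bc}+\Omega\varepsilon_{bc}$ and
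$M_{33}=U-\ts$, and $\varepsilon_{bc}X^c=-(*X)_b$. By the reflection
symmetry, the only independent components of Eq.~\eqref{codazzi} are
$\alpha_b=\sum_c\cC_{bcc}$ and $\gamma_b=\cC_{b33}$. They are
\begin{align*}
\alpha&=dU+*(d\Omega+2\Omega a)=dU+A^{-2}*dW,\\
\gamma_b&=\frac{\nabla_b(CM_{33})-M_{bc}\nabla^cC}C,\qquad\text{so}\qquad
\gamma=dU-\frac{d(\ts C)}C+\Omega\frac{*dC}C .
\end{align*}
Now $Q=\alpha+\gamma$. Moreover $Z_{31}=-\alpha_2$, $Z_{13}=\gamma_2$,
$Z_{32}=\alpha_1$ and $Z_{23}=-\gamma_1$, so that $\cH=\alpha-\gamma$.
This gives Eqs.~\eqref{Qax} and \eqref{Hax}.

\emph{Spherical equilibria.} Insert $M^p_{jk}=D_jp_k+p_ja_k$ in
Eq.~\eqref{codazzi}. The first derivatives of $p$ cancel against the
vorticity term, and $D_ia_k+a_ia_k=D_iD_kA/A$. There remains
\[
\cC^p_{ijk}={}^{(3)}\!R_{ijkl}p^l+A^{-1}(p_jD_iD_kA-p_iD_jD_kA).
\]
In a frame adapted to the spheres, the curvature of $\bar h$ and the
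Hessian of $A$ are diagonal. Hence $\cC^p_{ijk}=0$ for distinct $i,j,k$.
For $i\ne j$, with no sum,
\[
\cC^p_{iji}=(k_{ij}+D_iD_iA/A)\,p_j ,
\]
where $k_{1b}=-\varrho''/\varrho$ and $k_{23}=(1-\varrho'^2)/\varrho^2$
are the sectional curvatures. Also $D_1D_1A=A''$ and
$D_bD_bA=A'\varrho'/\varrho$. Thus $\cC^p_{1b1}=c_0p_b$,
$\cC^p_{b1b}=c_1p_1$, and $\cC^p_{bcb}=c_2p_c$ for $b\neq c$. Taking the
dual gives Eq.~\eqref{Zp}.

\section*{Appendix B}

We prove Theorem 2. In this appendix, quantities have their exact values
for the metric \eqref{metric}. For $f=f_1(R)+f_2(T)$, the function
$F=f_1'(R)$ depends on the metric alone. So does the trace-free part
$V_{\lambda\nu}$ of $FR_{\lambda\nu}-\nabla_\lambda\nabla_\nu F$. The
trace-free part of Eq.~\eqref{field} is solved by
\begin{equation}\label{matter}
T_{\lambda\nu}=\frac{V_{\lambda\nu}}{\hk(T)}+\frac T4g_{\lambda\nu}.
\end{equation}
Put $z=V_{\lambda\nu}u^\lambda u^\nu$, so that $\mu=z/\hk-T/4$. The
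trace of Eq.~\eqref{field} becomes an algebraic equation for $T$:
\begin{equation}\label{trace}
\kappa T+2f_2(T)+\frac{4zf_T}{\kappa+f_T}=FR-2f_1(R)+3\Box F .
\end{equation}
By section \textbf{3}, $z$ and the right-hand side are smooth in
$(\tau,x,\epsilon)$ and differ from their static values by
$O(\epsilon^2)$. At $\epsilon=0$ the equilibrium trace solves
Eq.~\eqref{trace}, and $z=\frac34\hk(\mu+P)$. The derivative of the
left-hand side with respect to $T$ is then the expression in
\eqref{nondeg}.

Since $(\tau,x)$ ranges over a compact set, the implicit function
theorem gives, for small $\epsilon$, a smooth solution $T$ within
$O(\epsilon^2)$ of the equilibrium trace. With Eq.~\eqref{matter}, all
the field equations now hold exactly. The density and the stress have
the stated expansions. By Eq.~\eqref{ampere} and parity,
$-V_{i\lambda}u^\lambda=\epsilon\hk q_i+O(\epsilon^3)$, which gives the
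heat flux.

Finally, let $q=0$. Then $V^\lambda{}_\nu$ is within $O(\epsilon^3)$ of
a matrix that has $u$ as an eigenvector. At $\epsilon=0$, the spatial
eigenvalues of that matrix differ from the eigenvalue of $u$ by
$\hk(\mu+P_i)\ne0$. A simple eigenvalue and its eigenvector depend
smoothly on the matrix, so $V$ has a smooth unit timelike eigenvector
$\tilde u=u+O(\epsilon^3)$. Repeat the construction with $\tilde u$ in
the definition of $z$. By Eq.~\eqref{matter}, $\tilde u$ is an
eigenvector of $T^\lambda{}_\nu$, so the heat flux vanishes exactly. The
kinematical quantities and the magnetic Weyl tensor change by
$O(\epsilon^3)$, and $\tilde u=u$ during any period in which the metric
is static.

\end{document}
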